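\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}

\title{Maximizing $H$-colorings of connected graphs with minimum degree up to $n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engbers, and then Guggiari and Scott, showed that $K_{\delta,n-\delta}$ has the most $H$-colorings among connected $n$-vertex graphs with minimum degree $\delta\ge3$, once $n$ is large in terms of $\delta$ and $H$. We study the whole range $n\ge2\delta$. We show that $n\ge\tau(H)\delta+O_H(1)$ suffices, for an explicit $\tau(H)$, and that for a family of $H$ this is best possible up to the additive constant. Below this bound $K_{\delta,n-\delta}$ is always within a constant factor of the maximum. For every $H$ and large $n$ we decide, apart from boundary cases, for which ratios $n/\delta$ it is the exact maximizer; these ratios need not form an interval. We also find the maximum asymptotically at every non-integer ratio below $\tau(H)$. In particular, for each $q\ge3$, the graph $K_{\delta,n-\delta}$ uniquely maximizes the number of proper $q$-colorings for all but finitely many pairs $(n,\delta)$ with $3\le\delta\le n/2$.
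\end{abstract}

\section{Introduction and statement of results}

Let $G$ be a simple graph and let $H$ be a graph in which loops are permitted. An \emph{$H$-coloring} of $G$ is a map $V(G)\to V(H)$ that sends edges to edges, and $\hom(G,H)$ is the number of these maps. Proper $q$-colorings arise from $H=K_q$, and independent sets from an edge with one looped end. We are interested in the maximum of $\hom(G,H)$ over the family $\calG(n,\delta)$ of connected $n$-vertex graphs with minimum degree at least $\delta$.

\begin{convention}
Throughout, $n\ge2\delta$ and $K=K_{\delta,n-\delta}$. The graph $H$ is connected, with $h$ vertices and maximum degree $\Delta\ge1$, where a loop contributes one to the degree. We assume that $H$ is neither a complete looped graph nor $K_{\Delta,\Delta}$; for those $H$, every connected bipartite graph is a maximizer. We say that $K$ \emph{wins} if it has more $H$-colorings than every other graph in $\calG(n,\delta)$, and that it \emph{loses} if some graph in $\calG(n,\delta)$ has more than it does.
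\end{convention}

For $\delta=1$, Sidorenko's theorem on trees \cite{Sid} shows that $K$ is a maximizer. Engbers and Galvin \cite{EG} treated $2$-connected graphs. The following theorem is due to Engbers \cite{E17} for non-regular $H$, and to Guggiari and Scott \cite{GS} in general.

\begin{theorem}[\cite{E17,GS}]\label{thm-old}
Let $\delta\ge3$, or let $\delta=2$ and $H$ be non-regular. There is a constant $c(\delta,H)$ such that $K$ wins for all $n\ge c(\delta,H)$.
\end{theorem}

Guggiari and Scott also removed the connectivity hypothesis on $G$ when $\delta$ is large in terms of $H$; see \cite{E15,E22} for more on disconnected $G$. All of these arguments fix $\delta$ and then take $n$ very large. For independent sets, in contrast, Cutler and Radcliffe \cite{CR} proved that $K$ is the maximizer for every $n\ge2\delta$. Engbers \cite[Section 3]{E17} asked whether this extends to all non-regular $H$, and what happens in the same range for regular $H$ and for proper colorings. We address these questions for fixed $H$ and large $n$, with $\delta$ allowed to grow.

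For $S\subseteq V(H)$, let $S^*$ be the set of vertices adjacent to every member of $S$. Sets of the form $S^*$ are \emph{closed}. Intersections of closed sets are closed, and $S^{**}=S$ when $S$ is closed. A \emph{phase} is an ordered pair $(A,B)$ of non-empty sets with $A^*=B$ and $B^*=A$. It is \emph{balanced} if $|A|=|B|$. A \emph{link} is an ordered pair of distinct phases $(A,B),(A',B')$ such that the first is balanced and $H$ has an edge between $A$ and $B'$.

Let $a$ be the largest size of a set $S$ with $|S^*|\ge|S|$. Then $1\le a<\Delta$, since two completely joined sets of size $\Delta$ would make up all of $H$, and $H$ would be one of the two excluded graphs. Define
\[
\tau=\tau(H)=\min\left\{\frac{\log(|B|/|A|)}{\log(|B|/a)}:\ (A,B)\text{ is a phase with }|B|>a\right\}.
\]
Taking for $B$ the neighborhood of a vertex of degree $\Delta$ shows that such phases exist. We have $1\le\tau\le\log\Delta/\log(\Delta/a)$.

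\begin{theorem}\label{thm-main}
There is a constant $C=C(H)$ such that the following hold for all $\delta\ge3$, and also for $\delta=2$ if $H$ is non-regular.
\begin{enumerate}
\item[(a)] If $n\ge\max\{2\delta,\tau\delta+C\}$, then $K$ wins. If moreover $\delta\ge C$, then $K$ also has more $H$-colorings than every disconnected $n$-vertex graph with minimum degree at least $\delta$.
\item[(b)] For all $n\ge2\delta$ and $G\in\calG(n,\delta)$ we have $\hom(G,H)\le C\hom(K,H)$.
\item[(c)] If $H$ has a link whose four sets all have size $a$, then $K$ loses whenever $\delta\ge C$ and $4\delta\le n\le\tau\delta-C$.
\end{enumerate}
\end{theorem}

So for $H$ as in (c) with $\tau>4$, the best constant in Theorem \ref{thm-old} is $c(\delta,H)=\tau\delta+O_H(1)$. Section \ref{sec-remarks} gives examples for every $\Delta\ge4$.

To describe what happens below $\tau\delta$ for arbitrary $H$, we use four functions of a real variable $\gamma\ge2$, which stands for $n/\delta$. Two of them are maxima over phases:
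\[
\psi(\gamma)=\max_{|A|<|B|}|A||B|^{\gamma-1},\qquad
\varphi(\gamma)=\max_{A\ne B}|A||B|^{\gamma-1}.
\]
The third measures the bipartite competitors of $K$. Put $\xi(\gamma)=0$ for $\gamma\le3$. For $\gamma>3$, let $\xi(\gamma)$ be the largest \emph{value} of a link $(A,B),(A',B')$, where the value is
\[
|A|^{\gamma-2}|A'||B'|\left(\frac{|A\cap A'|}{|A'|}\right)^{4-\gamma}\ \text{ if }3<\gamma<4,
\qquad |A|^{\gamma-2}|A'||B'|\ \text{ if }\gamma\ge4.
\]
Here and below, an empty maximum is $0$.

The fourth function matters only when $H$ has loops. Say that two sets \emph{touch} if $H$ has an edge between them. A family $\calF$ of non-empty closed sets is \emph{admissible} if it is connected under touching, and some member $A$ of largest size satisfies $A=A^*$ and does not contain all the other members. Let $\zeta(\gamma)$ be the maximum of $\prod_{S\in\calF}|S|^{x_S}$ over admissible $\calF$ and reals $x_S\ge0$ with
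\begin{equation}\label{eq-lp}
\sum_{S\in\calF}x_S=\gamma,\qquad \sum_{T\in\calF,\ T\subseteq S^*}x_T\ge1\quad\text{for all }S\in\calF.
\end{equation}
After taking logarithms, this is a finite collection of linear programs.

\begin{theorem}\label{thm-ratio}
Let $n\to\infty$ with $n/\delta\to\gamma\in[2,\infty)$.
\begin{enumerate}
\item[(a)] If $\xi(\gamma)<\psi(\gamma)$ and $\zeta(\gamma)<\varphi(\gamma)$, then $K$ wins for all large $n$.
\item[(b)] If $\xi(\gamma)>\psi(\gamma)$ or $\zeta(\gamma)>\varphi(\gamma)$, and $\gamma$ lies outside a finite set depending on $H$, then $K$ loses for all large $n$.
\end{enumerate}
\end{theorem}

The finite set consists of $4$ and, for each admissible $\calF$, the least $\gamma$ (if any) for which \eqref{eq-lp} is feasible. The logarithms of the four functions are piecewise linear where finite. So Theorem \ref{thm-ratio} decides all but finitely many $\gamma$, unless two of the linear pieces being compared coincide.

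\begin{corollary}\label{cor-cols}
Let $H$ be loopless. There is a constant $C=C(H)$ such that $K$ wins whenever $\delta\ge3$, $n\ge\max\{2\delta,C\}$, and either $n\le3\delta$ or $\tau(H)\le3$. If moreover $\delta\ge C$, then $K$ is the unique maximizer even when disconnected graphs are allowed.

In particular, for each $q\ge3$ and all but finitely many pairs $(n,\delta)$ with $3\le\delta\le n/2$, the graph $K$ uniquely maximizes the number of proper $q$-colorings in $\calG(n,\delta)$.
\end{corollary}

The factor $3$ in $n\le3\delta$ is best possible (see Section \ref{sec-remarks}). The constant $C$ must depend on $H$, since $K$ can lose for $H=K_q$ when $q$ is large in terms of $n$ \cite[Theorem 1.3]{E17}.

Our last result says what replaces $K$ below $\tau\delta$. A \emph{tree of pieces} is a connected graph formed by adding $k-1$ edges to a disjoint union of $k$ graphs, the \emph{pieces}, each of which is complete or complete bipartite. A phase is \emph{principal} if both of its sets have size $a$. For $c\in V(H)$, let $\lambda(c)$ be $1/a$ times the number of principal phases $(A,B)$ with $c\in A$.

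\begin{theorem}\label{thm-value}
Let $n\to\infty$ with $n/\delta\to\gamma$, where $2<\gamma<\tau$ and $\gamma$ is not an integer. Then the maximum of $\hom(G,H)$ over $\calG(n,\delta)$ is attained, up to a factor $1+o(1)$, by a tree of pieces. If $H$ is loopless, one may take $k=\lfloor\gamma/2\rfloor$ complete bipartite pieces joined by a star on one vertex from each, and the maximum is
\[
(1+o(1))\,a^n\sum_{c\in V(H)}\lambda(c)\Big(\sum_{d\sim c}\lambda(d)\Big)^{k-1}.
\]
\end{theorem}

When $n/\delta\to\infty$, our proof refines the iterative coloring method of \cite{E17,EG,GS}. When $n/\delta$ is bounded, we cover the $H$-colorings by a few list assignments, using a version of the Kleitman--Winston container algorithm \cite{KW}. The leading terms of $\hom(G,H)$ and $\hom(K,H)$ often agree, so we set aside the colorings that are common to both counts and compare the remainders, which may be exponentially smaller. Describing $H$-colorings by completely joined pairs of color sets is familiar from \cite{EG12}, and reducing a dense coloring problem to an optimization over color sets goes back at least to Loh, Pikhurko and Sudakov \cite{LPS}. The star in Theorem \ref{thm-value} is a bipartite analogue of the graph $G_1$ in \cite{E17}.

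\section{Proofs of Theorems \ref{thm-main}, \ref{thm-ratio} and \ref{thm-value}}

In this section $G$ has $n$ vertices and minimum degree at least $\delta$; it is connected only when we say so. Asymptotic statements refer to a sequence of such graphs with $\delta\to\infty$, and are asserted for all sufficiently late terms. We write $G\supseteq K$ if $K$ is a spanning subgraph of $G$.

One observation is used several times. If $(A,B)$ is a phase with $A\ne B$ and $|A|\le|B|$, then $B\not\subseteq B^*$, so $B$ contains two non-adjacent colors, possibly equal. Hence
\begin{equation}\label{eq-edge}
\text{an edge has at most $(1-h^{-2})|B|^2$ colorings from $B$.}
\end{equation}

The first two lemmas are from \cite{E17,GS} and \cite{E15,EG} respectively. We include their short proofs.

\begin{lemma}\label{lem-super}
If $G\supseteq K$ and $G\ne K$, then $\hom(G,H)<\hom(K,H)$.
\end{lemma}

\begin{proof}
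Take a phase with $|A|<|B|$ and an edge of $G$ inside a class of $K$. Color that class from $B$, with non-adjacent colors on the edge, and color the other class from $A$. This is an $H$-coloring of $K$ but not of $G$.
\end{proof}

\begin{lemma}\label{lem-path}
A path on $k\ge2$ uncolored vertices, each of whose ends has a colored neighbor, can be colored in at most $(1-\Delta^{-2})\Delta^k$ ways.
\end{lemma}

\begin{proof}
Color the first $k-2$ vertices in order. Each of the last two is now confined to a set of at most $\Delta$ colors, and since $a<\Delta$, at most $\Delta^2-1$ pairs are possible.
\end{proof}

\begin{lemma}\label{lem-matching}
There is $c=c(H)>0$ such that, for large $\delta$, if $G$ has a maximal matching with $\mu$ edges, then $\hom(G,H)\le e^{-c\mu}\Delta^n\le e^{-c\delta/2}\Delta^n$. This does not require $n\ge2\delta$.
\end{lemma}

\begin{proof}
Let $W$ be the vertex set of the matching, so that $I=V(G)\setminus W$ is independent. For $w\in W$, let $w'$ be a neighbor of $w$ in $I$ if there is one, and let $w'=w$ otherwise. Then $N(w')\subseteq W$, and in particular $2\mu\ge\delta$. Select each vertex of $W$ with probability $(\log\delta)/\delta$, and add a vertex from each $N(w')$ that is missed. Taking expectations gives a set $T\subseteq W$ that meets every $N(w')$ and has $|T|\le2\mu(1+\log\delta)/\delta$.

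Color $T$, and then those $w'$ that lie in $I$. Every vertex of $W$ now has a colored neighbor. Next color the matching edges that avoid $T$, then the rest of $W$, and then the rest of $I$. By Lemma \ref{lem-path},
$\hom(G,H)\le h^{|T|}(1-\Delta^{-2})^{\mu-|T|}\Delta^n$.
\end{proof}

\begin{lemma}\label{lem-sparse}
If $\delta\to\infty$, $n/\delta\to\infty$ and $G\ne K$, then $\hom(G,H)<\hom(K,H)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-super} we may assume $G\not\supseteq K$. Group the vertices of degree $\Delta$ in $H$ into classes $A_1,A_2,\ldots$ according to their neighborhoods. Put $\alpha=\max|A_i|$, so that $\alpha\le a<\Delta$, and put $s(t)=\sum_i|A_i|^t$. Then $\hom(K,H)\ge R:=s(\delta)\Delta^{n-\delta}$.

Suppose that $\hom(G,H)\ge R$. By Lemma \ref{lem-matching}, there is a set $W$ of $O(\delta)$ vertices whose complement $I$ is independent. Call a coloring $f$ \emph{typical} if at most $M\delta$ vertices $v\in I$ have $|f(N(v))^*|<\Delta$. For a large enough constant $M$, the number of other colorings is at most
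\[
h^{|W|}\Delta^{|I|}(1-1/\Delta)^{M\delta}=o(R).
\]

Define a graph $J$ on $W$ by joining two vertices when they have more than $M\delta$ common neighbors in $I$. A typical coloring maps each component of $J$ with more than one vertex into a single $A_i$. Let $D=\sqrt{n\delta}$, so that $\delta=o(D)$ and $D=o(n)$. A vertex $w$ of degree at least $D$ in $G$ lies in $W$ and has $d\ge D/2$ neighbors in $I$. Counting the edges at these neighbors gives
\[
\delta d\le(d_J(w)+1)d+|W|M\delta,
\]
so $d_J(w)\ge(1-o(1))\delta$. Such vertices $w$ exist, as $\delta|I|/|W|=\Omega(n)$. Let $X$ be the union of the $k$ components of $J$ that contain them. Then $1\le k=O(1)$.

Once a set containing $X$ has been colored, the coloring has at most $\Delta^m$ completions, where $m$ vertices remain. Indeed, in the components of $G$ that meet $X$ we color outwards, and to the other components we apply Lemma \ref{lem-matching}.

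If $k\ge2$, then $|X|\ge(2-o(1))\delta$, and there are at most $h^k\alpha^{|X|}\Delta^{n-|X|}=o(R)$ typical colorings. So $k=1$, and a typical coloring has at most $s(|X|)$ possible restrictions to $X$. We bound the number of typical colorings in three cases.

\medskip
\textbf{$|X|>\delta$:} There are at most $s(|X|)\Delta^{n-|X|}\le(1-1/\Delta)R$.

\medskip
\textbf{$|X|=\delta$:} Since $G\not\supseteq K$, some component $F$ of $G-X$ has an edge. We argue as in \cite{E17}. If $F$ is a tree, apply Lemma \ref{lem-path} to a path between two leaves. If $F$ has a cycle and a neighbor in $X$, color a shortest path from $X$ to the cycle, and apply Lemma \ref{lem-path} to the rest of the cycle. If $F$ is a component of $G$, apply Lemma \ref{lem-matching} to it. In each case there are at most $(1-\Delta^{-2})R$ typical colorings.

\medskip
\textbf{$|X|=\delta-j$ with $j\ge1$:} Vertices outside $X$ have degree less than $D$, so at most $|W|D/\delta=o(n)$ vertices of $I$ have no neighbor in $X$. Let $I'$ consist of the other vertices of $I$. Take a maximal family of disjoint paths $uwu'$ with $u,u'\in I'$ and $w\in W\setminus X$, and let $t\le|W|$ be its size. Each of the $n-o(n)$ unused vertices of $I'$ sends at least $j$ edges to $W\setminus X$. A used vertex of $W\setminus X$ receives fewer than $D$ of these edges, and an unused one receives at most one. Hence $tD+|W|\ge j(n-o(n))$, and $t/j\to\infty$. By Lemma \ref{lem-path} there are at most $\Delta^j(1-\Delta^{-2})^tR=o(R)$ typical colorings.

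\medskip
Every case contradicts $\hom(G,H)\ge R$.
\end{proof}

For the remaining lemmas, $n/\delta\to\gamma<\infty$, and implied constants may depend on $H$ and $\gamma$. With the maximum and the sums taken over phases, put
\[
\Psi=\max_{|A|<|B|}|A|^\delta|B|^{n-\delta},\qquad
U=\sum_{|A|\ne|B|}|A|^\delta|B|^{n-\delta},\qquad
Q=\sum_{|A|=|B|,\ A\ne B}|A|^n.
\]
Then $\Psi\le U=O(\Psi)$, $\Psi=e^{o(n)}\psi(\gamma)^\delta$, and $U+Q=e^{o(n)}\varphi(\gamma)^\delta$. Let $P$ be the number of maps $V(G)\to V(H)$ whose image lies in some set $A$ with $A=A^*$. These maps are $H$-colorings of every graph on $V(G)$.

Every $H$-coloring of $K$ maps its two classes into the two sets of some phase. A proportion $1-o(1)$ of the maps into a given phase are onto both sets. Such a map determines the phase, and it is not counted by $P$ if the two sets differ. Therefore
\begin{equation}\label{eq-K}
P+(1-o(1))(U+Q)\le\hom(K,H)\le P+U+Q.
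\end{equation}

\begin{lemma}\label{lem-convex}
Let $\kappa_s=\hom(K_{s,n-s},H)$. For $\delta<s<n-\delta$ we have $\kappa_\delta-\kappa_s=\Theta(\Psi)$, with positive constants depending only on $H$.
\end{lemma}

\begin{proof}
Given an $H$-coloring of $K_{s-1,n-s-1}$, let $p$ and $p'$ be the numbers of colors available to a new vertex in the first and second class. Summing over colorings, $\kappa_{s+1}=\sum p^2$, $\kappa_{s-1}=\sum p'^2$ and $\kappa_s\le\sum pp'$. Thus
\[
\kappa_{s-1}-2\kappa_s+\kappa_{s+1}\ge\sum(p-p')^2.
\]
So $\kappa_s$ is convex in $s$, and it is symmetric about $n/2$. For $s=\delta+1$, the colorings onto a phase attaining $\Psi$ make the right side $\Omega(\Psi)$. Since $\kappa_{\delta+2}\le\kappa_\delta$, we obtain $\kappa_\delta-\kappa_s\ge\kappa_\delta-\kappa_{\delta+1}=\Omega(\Psi)$ throughout the stated range.

For the upper bound, inclusion--exclusion over phases writes $\kappa_s$ as a fixed signed sum of terms $|A|^s|B|^{n-s}$, with $A,B$ non-empty closed sets and $B\subseteq A^*$. Terms with $|A|=|B|$ do not depend on $s$. If $|A|<|B|$ and $\delta\le s\le n-\delta$, the term is at most $|A|^\delta|A^*|^{n-\delta}\le\Psi$. The case $|A|>|B|$ is symmetric.
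\end{proof}

Given lists $L_v\subseteq V(H)$ for $v\in V(G)$, call $u$ and $v$ \emph{compatible} if $L_u\subseteq L_v^*$. This relation is symmetric. We say that $L$ \emph{contains} a coloring $f$ if $f(v)\in L_v$ for all $v$.

\begin{lemma}\label{lem-containers}
There is a family of $e^{O(\sqrt n\log n)}$ list assignments, called \emph{containers}, such that every $H$-coloring of $G$ lies in a container and every container contains an $H$-coloring. In each container the lists are closed, and each vertex has at most $2^h\sqrt n$ incompatible neighbors.
\end{lemma}

\begin{proof}
Given an $H$-coloring $f$, start with all lists equal to $V(H)$. While possible, take the first pair $(v,S)$, in a fixed order, such that $L_v\not\subseteq S^*$ and at least $\sqrt n$ neighbors of $v$ have list $S$. If $f(v)\in S^*$, replace $L_v$ by $L_v\cap S^*$. Otherwise, intersect the list of every neighbor of $v$ with $\{f(v)\}^*$.

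The lists stay closed and always contain $f$. Each step shrinks a list, and a step of the second kind shrinks at least $\sqrt n$ lists. So there are at most $hn$ steps, of which at most $h\sqrt n$ are of the second kind. The final lists are determined by the times of the latter steps and the colors $f(v)$ used in them. This gives at most $(h^2n+1)^{h\sqrt n}$ outcomes. The stopping rule gives the bound on incompatible neighbors.
\end{proof}

Put $\eta=n^{2/3}$. From now on \emph{almost all} means all but $O(\eta)$, and $X\approx Y$ means that $X$ and $Y$ differ in $O(\eta)$ vertices. For a container $L$, write
\[
w(L)=\prod_v|L_v|,\qquad b=b(L)=\max_v|L_v|.
\]
Lists of size $b$, and the vertices that have them, are called \emph{top}. The container is \emph{balanced} if some top list $S$ has $|S^*|=b$, and \emph{unbalanced} otherwise. It is \emph{heavy} if $w(L)\ge e^{-\eta}\Psi$.

For any $R>0$, the containers with $w(L)<e^{-\eta}R$ contain $o(R)$ colorings in total. In particular, all but $o(\Psi)$ colorings lie in heavy containers.

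\begin{lemma}\label{lem-small}
There is $\varepsilon=\varepsilon(H)>0$ with the following property. If $L$ is heavy and $S$ is a non-empty closed set with $|S|\le b<|S^*|$, then at most $(1-\varepsilon)\delta$ vertices have lists of size at most $|S|$. In particular, every top list $S$ has $|S^*|\le b$.
\end{lemma}

\begin{proof}
Otherwise $w(L)\le h^{\varepsilon\delta}|S|^\delta b^{n-\delta}$, while $\Psi\ge|S|^\delta(b+1)^{n-\delta}$. For small $\varepsilon$ this gives $w(L)\le e^{-\Omega(n)}\Psi$.
\end{proof}

The next two lemmas deal with unbalanced containers.

\begin{lemma}\label{lem-stable}
Let $L$ be heavy and unbalanced. There is a phase $(A,B)$ with $|A|<|B|$ such that $X_L=\{v:L_v=A\}$ and $Y_L=\{v:L_v=B\}$ have sizes $\delta+O(\eta)$ and $n-\delta+O(\eta)$, and $N(y)\approx X_L$ for all $y\in Y_L$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-small}, every top list $S$ has $|S^*|<b$. Let $B$ be a top list and $A=B^*$. The set $X=\{v:L_v\subseteq A\}$ contains the compatible neighbors of a vertex with list $B$, so $|X|\ge\delta-O(\eta)$. Also
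\[
e^{-\eta}|A|^\delta b^{n-\delta}\le w(L)\le|A|^{|X|}b^{n-|X|},
\]
and each list that is smaller than the upper bound allows improves that bound by a factor $1-1/h$ or better. Hence $|X|=\delta+O(\eta)$, $X\approx X_L$, and almost all vertices outside $X$ are top. A compatible neighbor of a top vertex $y$ is not top, so $N(y)\approx X_L$. Thus $y$ has a compatible neighbor with list $A$, which forces $L_y=B$.
\end{proof}

\begin{lemma}\label{lem-unbalanced}
If $G\not\supseteq K$, then the heavy unbalanced containers contain at most $(1-\frac1{2h^2})U$ $H$-colorings in total.
\end{lemma}

\begin{proof}
Fix one such container, and let $X_0,Y_0$ be its sets from Lemma \ref{lem-stable}. Let $L$ be any other. If $Y_L$ meets $Y_0$, then the neighborhood of a common vertex shows that $X_L\approx X_0$, and so $Y_L\approx Y_0$. If not, then $n-\delta\ge\delta$ forces $Y_L\approx X_0$ and $X_L\approx Y_0$. In either case there is an unbalanced phase $(A,B)$ such that $L$ equals $A$ on almost all of $X_0$ and $B$ on almost all of $Y_0$.

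Let $X$ be the set of vertices with at least $n^{3/4}$ neighbors in $Y_0$, and let $Y$ be the set of vertices with at least $n^{3/4}$ neighbors in $X_0$. These sets may overlap, and $X\cup Y=V(G)$. By compatibility, $L_v\subseteq A$ for all $v\in X$ and $L_v\subseteq B$ for all $v\in Y$. Only $O(\eta n)$ edges are missing between $X_0$ and $Y_0$, so $X$ contains almost all of $X_0$. Also $Y\supseteq Y_0$. It follows that $G-X$ and $G-Y$ have maximum degree $O(n^{3/4})$.

Now fix a phase with $r=|A|/|B|<1$. For $Z\in\{X,Y\}$, let $m(Z)|B|^n$ be the number of $H$-colorings that map $Z$ into $A$ and all other vertices into $B$. These include all colorings in the containers associated with $(A,B)$ or $(B,A)$. So it suffices to prove
\begin{equation}\label{eq-loss}
m(X)+m(Y)\le r^\delta+r^{n-\delta}-h^{-2}r^\delta.
\end{equation}
By \eqref{eq-edge}, $m(Z)\le r^{|Z|}(1-h^{-2})^\mu$, where $\mu$ is the matching number of $G-Z$. By symmetry, assume $|X|\le|Y|$.

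Suppose that $|X|=\delta-j$ with $j\ge0$, so that $m(Y)\le r^{n-\delta}$. If $j=0$, then $G-X$ has an edge because $G\not\supseteq K$. If $j\ge1$, then $G-X$ has at least $jn/4$ edges and hence a matching of size $\Omega(jn^{1/4})$, so $m(X)=o(r^\delta)$. Both possibilities give \eqref{eq-loss}.

Suppose instead that $|X|>\delta$. If $n\le2\delta+1$, then $m(X)+m(Y)\le r^{\delta+1}+r^{n-\delta}$. If $n\ge2\delta+2$, then $|X|+|Y|\ge n$ and convexity give
\[
m(X)+m(Y)\le r^{\delta+1}+r^{n-\delta-1}\le r^\delta+r^{n-\delta}-(1-r)^2r^\delta.
\]
Since $1-r\ge1/h$, we again obtain \eqref{eq-loss}.
\end{proof}

Call a container \emph{flat} if it is heavy and $w(L)\ge e^{-\eta}b^n$. Flat containers are all controlled by a single partition of $V(G)$.

\begin{lemma}\label{lem-flat}
Let $\calL$ be a non-empty family of flat containers. There is a partition of $V(G)$ into at most $\gamma$ parts, each of size at least $\delta-O(\eta)$, and an involution $Z\mapsto\bar Z$ on the parts, with the following property. Each $L\in\calL$ has top lists $S(Z)$, one for each part, such that $S(\bar Z)=S(Z)^*$ and $L_v\subseteq S(Z)$ for every $v\in Z$.
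\end{lemma}

\begin{proof}
In a flat container almost all vertices are top. By Lemma \ref{lem-small}, if $v$ has a top list $S$, then $|S^*|=b$ and almost all neighbors of $v$ have list $S^*$.

Put $k_0=2^{h\lfloor\gamma\rfloor}+1$, and consider any $k\le k_0$ flat containers. Divide the vertices that are top in all of them into \emph{cells}, according to their tuples of lists $(S_1,\ldots,S_k)$. The cells cover all but $C_1\eta$ vertices, for a constant $C_1$. A vertex of the cell $(S_1,\ldots,S_k)$ has $\delta-O(\eta)$ or more neighbors in the cell $(S_1^*,\ldots,S_k^*)$. This defines an involution on the non-empty cells, and shows that each has size at least $\delta-O(\eta)$. So there are at most $\gamma$ of them. By the pigeonhole principle, among any $k_0$ flat containers there are two that differ on at most $C_1\eta$ vertices.

Choose a maximal subfamily of $\calL$ whose members pairwise differ on more than $C_1\eta$ vertices. It has fewer than $k_0$ members, and we take its cells. Each vertex outside the cells has $\Omega(n)$ neighbors in some cell $\bar Z$; add it to $Z$. This gives the partition.

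Each $L\in\calL$ agrees on almost all vertices with a member of the subfamily. Let $S(Z)$ be the list of that member on the cell $Z$. Then $S(Z)$ is a top list of $L$, and $S(\bar Z)=S(Z)^*$. Every $v\in Z$ has $\Omega(n)$ neighbors whose list in $L$ is $S(Z)^*$. One of them is compatible with $v$, so $L_v\subseteq S(Z)$.
\end{proof}

A balanced container has $b\le a$. If it also has $w(L)\ge e^{-\eta}\max\{a^n,\Psi\}$, then it is flat with $b=a$. So, writing $F$ for the number of $H$-colorings in flat containers with $b=a$, Lemmas \ref{lem-unbalanced} and \ref{lem-flat} give, for $G\not\supseteq K$,
\begin{equation}\label{eq-total}
\hom(G,H)\le\Big(1-\frac1{2h^2}\Big)U+F+o(a^n+\Psi),\qquad F\le2^{h\gamma}a^n.
\end{equation}

The last lemma concerns bipartite $G$, with classes $V_1$ and $V_2$. Call a coloring \emph{pure} if it is an $H$-coloring of the complete bipartite graph with these classes.

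\begin{lemma}\label{lem-bip}
Let $G$ be connected and bipartite. If a heavy container $L$ contains a coloring that is not pure, then $\gamma>3$ and $w(L)\le e^{o(n)}\xi(\gamma)^\delta$.
\end{lemma}

\begin{proof}
Suppose first that $L$ is unbalanced, and apply Lemma \ref{lem-stable}. Any two vertices of $Y_L$ have a common neighbor, so we may assume $Y_L\subseteq V_2$. Then $X_L\approx V_1$ and $Y_L\approx V_2$. Compatibility puts every list on $V_1$ inside $A$ and every list on $V_2$ inside $B$. So all colorings in $L$ are pure, a contradiction.

We may therefore assume that some vertex of $V_1$ has a top list $A$ for which $B=A^*$ has size $b$. Compare the list of each vertex with $A$ if the vertex is in $V_1$, and with $B$ if it is in $V_2$. Call the vertex \emph{full} if its list equals that set, \emph{partial} if its list is a proper subset, and \emph{outside} otherwise. There is an outside vertex, since not all colorings in $L$ are pure. Put $d=\lceil\delta-2^h\sqrt n\rceil$, so that every vertex has at least $d$ compatible neighbors.

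\medskip
\textbf{$\gamma\ge4$:} By connectivity, there is an edge $uy$ with $y$ outside and $u$ not outside. We take $y\in V_2$; in the other case exchange $A$ and $B$. Let $x$ be a compatible neighbor of $y$ whose list $A'$ is as large as possible, and let $B'=(A')^*\supseteq L_y$. Then $B'\ne B$, and the edge $uy$ shows that $A$ touches $B'$. So $(A,B),(A',B')$ is a link. The compatible neighbors of $y$ and of $x$ lie in different classes, and give
\[
w(L)\le|A'|^d|B'|^db^{n-2d}\le e^{o(n)}\xi(\gamma)^\delta.
\]

\medskip
\textbf{$\gamma<4$:} A non-empty closed proper subset $S$ of $A$ or of $B$ has $|S^*|>b$, so Lemma \ref{lem-small} applies to it. In particular, at most $(1-\varepsilon)\delta$ vertices are partial.

No compatible neighbor of a full vertex is outside. Hence a full vertex has a full compatible neighbor, and each class has at least $d$ vertices that are not outside. Likewise, an outside vertex has an outside compatible neighbor, so both classes have outside vertices.

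Choose an outside vertex $y\in V_2$ whose list $T$ is as large as possible. Among its outside compatible neighbors, choose $x$ whose list $S$ is as large as possible. Then $S\subseteq T^*$ and $T\subseteq S^*$. Fix $d$ compatible neighbors of $y$ and $d$ compatible neighbors of $x$. Let $p$ and $p'$ be the proportions of partial vertices in these two sets; their other vertices are outside. Counting outside and partial vertices gives
\[
(2-p-p')d\le n-2d,\qquad (p+p')d\le(1-\varepsilon)\delta.
\]
Thus $p+p'\ge4-\gamma-o(1)$, and $\gamma>3$.

The partial compatible neighbors of $y$ have lists inside $A\cap T^*$, and those of $x$ have lists inside $B\cap S^*$. These are closed proper subsets of $A$ and $B$. Put
\[
\alpha=|A\cap T^*|/|S|,\qquad \beta=|B\cap S^*|/|T|.
\]
If $\alpha\ge1$, then all $d$ chosen neighbors of $y$ have lists of size at most $|A\cap T^*|$, contrary to Lemma \ref{lem-small}. So $\alpha<1$, and in the same way $\beta<1$. Since $p+p'>0$, we also have $\max\{\alpha,\beta\}\ge1/h$. With $0^0=1$, we obtain
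\[
w(L)\le b^{n-2d}\big(|S||T|\alpha^p\beta^{p'}\big)^d
\le e^{o(n)}\Big(b^{\gamma-2}|S||T|\max\{\alpha,\beta\}^{4-\gamma}\Big)^\delta.
\]
If $\alpha\ge\beta$, then $A\cap T^*\ne\emptyset$, so $(A,B),(T^*,T)$ is a link. Its value is at least the last bracket, because $|T^*|\ge|S|$ and $\gamma>3$. If $\beta>\alpha$, the same holds for the link $(B,A),(S^*,S)$.
\end{proof}

We now prove the theorems, beginning with Theorem \ref{thm-ratio}.

\begin{proof}[Proof of Theorem \ref{thm-ratio}(a)]
Let $G\in\calG(n,\delta)$ with $G\ne K$. By Lemma \ref{lem-super} we may assume $G\not\supseteq K$.

\medskip
\textbf{$G$ is bipartite:} Both classes have more than $\delta$ vertices, so by Lemma \ref{lem-convex} the number of pure colorings is $\hom(K,H)-\Omega(\Psi)$. Since $\xi(\gamma)<\psi(\gamma)$, Lemma \ref{lem-bip} shows that every coloring in a heavy container is pure. Only $o(\Psi)$ colorings remain, so $\hom(G,H)<\hom(K,H)$.

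\medskip
\textbf{$G$ is not bipartite:} At a cost of $o(U+Q)$ colorings, we keep only the containers with $w(L)\ge e^{-\eta}(U+Q)$. These are heavy. By Lemma \ref{lem-unbalanced}, the unbalanced ones contribute at most $(1-\frac1{2h^2})U$.

Next consider a container with a top list $A=A^*$. We claim that all its lists lie in $A$, so that its colorings are counted by $P$. If not, its family of lists $\calF$ is admissible, because $G$ is connected and the container contains an $H$-coloring. If this happens infinitely often, pass to a subsequence on which $\calF$ is constant and each $|\{v:L_v=S\}|/\delta$ tends to a limit $x_S$. By Lemma \ref{lem-containers} the limits satisfy \eqref{eq-lp}. Then $w(L)\le e^{o(n)}\zeta(\gamma)^\delta$, which is impossible for a container that we kept, as $\zeta(\gamma)<\varphi(\gamma)$.

Let $\calL$ consist of the remaining containers. Each is balanced and has no top list with $S=S^*$. For each of them $Q\ge b^n$, so they are flat. Suppose that $\calL\ne\emptyset$, and apply Lemma \ref{lem-flat}. The involution fixes no part.

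Suppose that $\gamma\ge4$, and take $L\in\calL$. Since $L$ is heavy, $b^\gamma\ge\psi(\gamma)>\xi(\gamma)$. If an edge of $G$ has its ends in parts $Z$ and $Z'$, then $S=S(Z)$ touches $S'=S(Z')$. Unless $S'=S^*$, the phases $(S,S^*)$ and $((S')^*,S')$ form a link of value $b^\gamma$, which is impossible. So the label $S(Z)$ alternates along every walk in $G$ between two different sets, and $G$ is bipartite, a contradiction.

Hence $\gamma<4$, and there are exactly two parts. Every coloring in $\calL$ maps them into the two sets of a balanced phase with $A\ne B$. One of the parts spans an edge, so by \eqref{eq-edge} there are at most $(1-h^{-2})Q$ such colorings.

Whether or not $\calL$ is empty, we conclude that
\[
\hom(G,H)\le P+\Big(1-\frac1{2h^2}+o(1)\Big)(U+Q),
\]
which is less than $\hom(K,H)$ by \eqref{eq-K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ratio}(b)]
Suppose that $\xi(\gamma)>\psi(\gamma)$ and $\gamma\ne4$. Take a link $(A,B),(A',B')$ of value $\xi(\gamma)$. We build $G$ from two complete bipartite graphs, with classes $X_1,Y_1$ and $X_2,Y_2$.

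If $n\ge4\delta$, take the four classes disjoint, with $|Y_1|=n-3\delta$ and the others of size $\delta$, and add one edge between $X_1$ and $Y_2$. Map $X_1,Y_1,X_2,Y_2$ onto $A,B,A',B'$ respectively. The number of these maps that respect the added edge is at least
\begin{equation}\label{eq-dumbbell}
(h^{-2}-o(1))\,|A|^{n-2\delta}(|A'||B'|)^\delta.
\end{equation}

If $3<\gamma<4$, take all four classes of size $\delta$, disjoint except that $|X_1\cap X_2|=4\delta-n$. Map $X_1\setminus X_2$, $Y_1$, $X_2\setminus X_1$, $Y_2$ onto $A,B,A',B'$ respectively, and map $X_1\cap X_2$ into $A\cap A'$.

In both cases $G\in\calG(n,\delta)$ is bipartite, with classes $X_1\cup X_2$ and $Y_1\cup Y_2$, and we have found $e^{o(n)}\xi(\gamma)^\delta$ $H$-colorings. None is pure, since that would give $B'\subseteq A^*=B$ and $B\subseteq(A')^*=B'$. By Lemma \ref{lem-convex} there are also $\hom(K,H)-O(\Psi)$ pure colorings. So $K$ loses.

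Now suppose that $\zeta(\gamma)>\varphi(\gamma)$, with the maximum attained by $\calF$. The values of $\gamma$ for which \eqref{eq-lp} is feasible for $\calF$ form a closed half-line, on which the optimum is continuous. Provided that our $\gamma$ is not its endpoint, we can find a solution $(x_S)$ with sum less than $\gamma$ and with $\prod|S|^{x_S}>\varphi(\gamma)$.

Divide $n$ vertices into classes $V_S$, $S\in\calF$, with $|V_S|\ge x_S\delta+\Omega(n)$. Whenever $T\subseteq S^*$, join every vertex of $V_S$ to every other vertex of $V_T$. For each remaining pair of distinct sets that touch, add one edge between their classes, choosing these edges to be disjoint. The resulting graph $G$ has minimum degree at least $\delta$. Each class lies in one component, so $G$ is connected.

A proportion bounded away from zero of the maps that send each $V_S$ onto $S$ are $H$-colorings. Their image properly contains a set $A=A^*$, so they are not counted by $P$. Hence $\hom(G,H)\ge P+\Omega(\prod|S|^{x_S\delta})$, and this exceeds $\hom(K,H)$ by \eqref{eq-K}.
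\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For a phase with $|B|>a$, let $\tau_{A,B}$ be the ratio in the definition of $\tau$. Then
\begin{equation}\label{eq-tau}
|A|^\delta|B|^{n-\delta}=a^n(|B|/a)^{\,n-\tau_{A,B}\delta}.
\end{equation}

Suppose that (a) or (b) fails for arbitrarily large $C$, and take counterexamples $G$ with $C\to\infty$. Then $n\to\infty$, and $G\not\supseteq K$ by Lemma \ref{lem-super}. A subsequence with constant $\delta$ would eventually consist of connected graphs, contradicting Theorem \ref{thm-old}. So $\delta\to\infty$. By Lemma \ref{lem-sparse} the ratio $n/\delta$ is bounded, and we may assume that it converges.

For (a), we have $n-\tau\delta\to\infty$, so \eqref{eq-tau} gives $a^n=o(\Psi)$. Then \eqref{eq-total} and \eqref{eq-K} give $\hom(G,H)<\hom(K,H)$, a contradiction. For (b), \eqref{eq-total} gives $\hom(G,H)=O(a^n+\Psi)$. This is also a contradiction, since $\hom(K,H)\ge\max\{a^n,\Psi\}$.

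For (c), apply the construction leading to \eqref{eq-dumbbell} to the given link. With Lemma \ref{lem-convex}, it gives for large $\delta$ a graph $G\in\calG(n,\delta)$ with
\[
\hom(G,H)\ge\hom(K,H)-O(\Psi)+\tfrac12h^{-2}a^n,
\]
where the implied constant depends only on $H$. If $n\le\tau\delta-C$, then separating the phases with $|B|\le a$ from those with $|B|>a$ gives
\[
\Psi/a^n\le\max\{(1-1/a)^\delta,\ (1+1/a)^{-C}\}.
\]
So $K$ loses when $\delta\ge C$ and $C$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cols}]
By Theorem \ref{thm-main}(a), a sequence of counterexamples with $C\to\infty$ has a subsequence with $n/\delta\to\gamma\le3$. Then $\xi(\gamma)=0$. A loopless $H$ has no non-empty set $A=A^*$, so $\zeta(\gamma)=0$. Thus Theorem \ref{thm-ratio}(a) applies. Its proof covers disconnected $G$ in this case: a bipartite $G$ with $n<4\delta$ is automatically connected, and for non-bipartite $G$ with $\gamma<4$ connectivity was used only for lists with $A=A^*$.

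For $H=K_q$ we have $a=\lfloor q/2\rfloor$. If $q$ is odd, a phase with sizes $a$ and $a+1$ gives $\tau=1$. If $q$ is even, a phase with sizes $a-1$ and $a+1$ gives $\tau<3$, because $(a-1)(a+1)^2>a^3$ for $a\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-value}]
In a tree of pieces, we regard a complete piece as having one class and a complete bipartite piece as having two. The \emph{shape} $\sigma$ records the types of the pieces and how the added edges meet the classes and one another. It does not record the class sizes.

Assign a principal phase to each piece, with $A=B$ for the complete pieces, and color each vertex independently and uniformly from the set assigned to its class. Let $M(\sigma)$ be the sum, over all assignments, of the probability that the added edges are respected. As the class sizes tend to infinity, the coloring determines the assignment with probability $1-o(1)$. So the number of $H$-colorings that arise in this way is $(M(\sigma)+o(1))a^n$.

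Let $M$ be the maximum of $M(\sigma)$ over the finitely many shapes with at most $\gamma$ classes. Since $\gamma$ is not an integer, each of these shapes is realized in $\calG(n,\delta)$ with all classes larger than $\delta$. It remains to show that $\hom(G,H)\le(M+o(1))a^n$ for every $G\in\calG(n,\delta)$.

Since $\gamma<\tau$, \eqref{eq-tau} gives $\Psi=o(a^n)$. Hence $\hom(K,H)=(m+o(1))a^n$, where $m$ is the number of principal phases, and $1\le m\le M$. This settles the case $G\supseteq K$. Otherwise, by \eqref{eq-total}, all but $o(a^n)$ colorings lie in flat containers with $b=a$. If there are any such containers, apply Lemma \ref{lem-flat} to them. Put a complete piece on each part with $Z=\bar Z$, and a complete bipartite piece on each other pair $Z,\bar Z$. As $G$ is connected, we can join the pieces into a tree using edges of $G$. Every coloring in these containers arises from an assignment of principal phases to this tree of pieces, which gives the bound.

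Now let $H$ be loopless, so that only shapes with bipartite pieces contribute. We show that for a given number $k$ of pieces the star is best, by moving leaves in the manner of \cite{Sid}. Put $g(c)=\sum_{d\sim c}\lambda(d)$. Summing over the phase of a leaf piece attached to a vertex $u$ gives the factor $g(f(u))$, where $f(u)$ is the color of $u$. Let $k\ge3$, and suppose that distinct vertices $u$ and $v$ have $i\ge1$ and $j\ge1$ leaf pieces attached to them. Since
\[
g(f(u))^ig(f(v))^j\le\frac{i}{i+j}\,g(f(u))^{i+j}+\frac{j}{i+j}\,g(f(v))^{i+j},
\]
we can attach all of these pieces to one of $u,v$ without decreasing $M(\sigma)$. This move either increases the number of leaf pieces, or preserves it and decreases the number of vertices to which they are attached. So we eventually reach a shape with all leaf pieces attached to one vertex, which is the star.

For every $k\ge1$, the star has $M(\sigma)=\sum_c\lambda(c)g(c)^{k-1}$. If $c\in A$ for a principal phase $(A,B)$, then the phase $(B,A)$ shows that $g(c)\ge1$. So the sum is non-decreasing in $k$, and $k=\lfloor\gamma/2\rfloor$ is best.
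\end{proof}

\section{Concluding Remarks}\label{sec-remarks}

Three examples show how the maximizer depends on $H$.

First, let $H$ consist of two copies of $K_{r,r}$ joined by an edge, where $r\ge3$. This graph is loopless and non-regular, with $\Delta=r+1$ and $a=r$. Its balanced phases come from the two copies, and the added edge gives a link between two of them. Every other phase has sets of sizes $1$ and $r+1$. Hence
\[
\tau=\frac{\log\Delta}{\log(\Delta/(\Delta-1))}>4,
\]
the largest value possible for this $\Delta$. Distinct balanced phases have disjoint first sets, so for $3<\gamma<4$ we have $\xi(\gamma)\le r^{\gamma-2}(r+1)<(r+1)^{\gamma-1}=\psi(\gamma)$. For large $\delta$, then, $K$ wins at every ratio in $[2,4)$, loses for $4\delta\le n\le\tau\delta-C$, and wins again for $n\ge\tau\delta+C$. In particular, the answer to \cite[Question 3.1]{E17} is negative even for fixed $H$ and large $n$.

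Second, let $H$ consist of two copies of $K_{r,r}$ that share one vertex. Then $\psi(\gamma)=(2r)^{\gamma-1}$, and $\xi(\gamma)\ge r^{2\gamma-4}$ for $3<\gamma<4$. At any such ratio $K$ loses if $r$ is large enough. So the factor $3$ in the condition $n\le3\delta$ of Corollary \ref{cor-cols} cannot be increased.

Third, let $H$ be the fully looped path on three vertices, which gives the Widom--Rowlinson model. Here $\varphi(\gamma)=3^{\gamma-1}$, $\zeta(\gamma)=2^\gamma$, and $\tau=\log3/\log(3/2)\approx2.71$. So $K$ loses for $2<\gamma<\tau$ and wins for $\gamma>\tau$. This shows that Corollary \ref{cor-cols} fails if loops are allowed.

Our results leave some cases open. Theorem \ref{thm-ratio} does not decide the ratios at which neither (a) nor (b) applies, although Theorem \ref{thm-value} still gives the maximum asymptotically at those that are non-integers below $\tau$.

\begin{question}
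When does $K_{\delta,n-\delta}$ win if $\xi(\gamma)=\psi(\gamma)$ or $\zeta(\gamma)=\varphi(\gamma)$? When it loses, which graphs are the exact maximizers?
\end{question}

We have also not estimated the constants $C(H)$. For proper colorings with $3\le\delta\le n/2$, the finitely many exceptions for each $q$ are all that remains.

\begin{question}
Given $q\ge3$, for which pairs $(n,\delta)$ with $3\le\delta\le n/2$ does $K_{\delta,n-\delta}$ fail to maximize the number of proper $q$-colorings in $\calG(n,\delta)$?
\end{question}

\end{document}
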